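\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\pent}{\mathfrak{p}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pent}{\mathrm{Pent}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dlog}{dlog}

\title{The Deligne--Drinfeld theorem in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

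\begin{document}

\begin{abstract}
We bound the dimensions of the Grothendieck--Teichm\"uller Lie algebra over every field, and prove that it is free on generators of weights $3,5,7,\dots$ over every ring in which the primes $p\geq5$ are invertible. Over such rings, the solutions of the nonlinear pentagon equation correspond bijectively to group-like series in $[x,y]$ and $[x,[x,y]]$. This correspondence fails at each prime $p\geq5$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is a commutative ring, the letters $x,y$ have weight $1$, and $z=-x-y$. The Lie algebra $\mathfrak t_4$ has generators $t_{ij}=t_{ji}$, $1\leq i\neq j\leq4$, subject to $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. For disjoint sets of indices put $t_{IJ}=\sum_{i\in I,j\in J}t_{ij}$ and $\psi_{I,J,L}=\psi(t_{IJ},t_{JL})$. Drinfeld's Lie algebra $\grt(K)$ \cite{Drinfeld} is the space of $\psi\in\Lie_K(x,y)$ with
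\begin{align}
\psi(x,y)+\psi(y,x)&=0,\label{eq:anti}\\
\psi(x,y)+\psi(y,z)+\psi(z,x)&=0,\label{eq:hex}\\
[x,\psi(x,y)]+[z,\psi(z,y)]&=0,\label{eq:cab}\\
\psi_{1,2,34}+\psi_{12,3,4}&=\psi_{2,3,4}+\psi_{1,23,4}+\psi_{1,2,3}.\label{eq:pent}
\end{align}
It carries the Ihara bracket $\{\psi,\varphi\}=[\psi,\varphi]+D_\psi\varphi-D_\varphi\psi$, where $D_\psi$ is the derivation $x\mapsto0$, $y\mapsto[y,\psi]$. A subscript $n$ denotes the part of weight $n$. Let $d_n$ be the rank in weight $n$ of a free Lie algebra on generators of weights $3,5,7,\dots$.

Brown \cite{Brown} proved $\dim\grt(\Q)_n\geq d_n$. OpenAI \cite{OpenAI} proved the reverse inequality by reduction modulo $2$, which settled the Deligne--Drinfeld conjecture. Willwacher \cite{W} simplified the argument and showed that $\grt(\F_2)$ is free on generators of weights $3,5,7,\dots$; see also \cite{ES,Markarian}. Hirose \cite{Hirose} gave another proof, by reducing all admissible words to Hoffman words over $\Z_{(2)}$ with confluence relations. All of these works use the prime $2$. We treat the other primes, starting with a result valid in every characteristic.

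\begin{thm}\label{thm:all}
Let $K$ be a field and let $\psi\in K\langle x,y\rangle_n$, $n\geq1$, satisfy \eqref{eq:pent}.
\begin{enumerate}[(i)]
\item $\psi$ is determined by its coefficients at the words $x^{k_1-1}y\cdots x^{k_r-1}y$ with all $k_i\geq2$. In particular $\dim\grt(K)_n$ is at most the $(n-1)$-st Fibonacci number.
\item If $K$ has odd characteristic $p$, then $\psi$ is determined by its class in $K\langle x,y\rangle/(x^p,y^p)$.
\end{enumerate}
\end{thm}

For the exact results put $y_k=\ad_x^ky$. By Lazard elimination the $y_k$ freely generate a subalgebra $\cY\subset K\langle x,y\rangle$, and $K\langle x,y\rangle=\bigoplus_j\cY x^j$. Let $a,b$ be letters of weights $2,3$, and define an algebra morphism
\[
\pi\colon\cY\to K\langle a,b\rangle,\qquad y_1\mapsto a,\quad y_2\mapsto b,\quad y_k\mapsto0\quad(k\neq1,2).
\]
Write $\Z_{(6)}$ for the ring of rational numbers with denominator prime to $6$.

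\begin{thm}\label{thm:lie}
For $n\geq3$ the map $\pi\colon\grt(\Z_{(6)})_n\to\Lie_{\Z_{(6)}}(a,b)_n$ is bijective. Let $\sigma_{2m+1}$ be the preimage of $\ad_a^{m-1}b$. Then for every commutative $\Z_{(6)}$-algebra $K$, the Lie algebra $\grt(K)$ is freely generated over $K$ by $\sigma_3,\sigma_5,\dots$. In characteristic $3$ these elements satisfy
\begin{equation}\label{eq:recursion}
\sigma_{2m+3}=\chi(\sigma_{2m+1})+\{[x,y],\sigma_{2m+1}\},
\end{equation}
where $\chi$ is the derivation $x\mapsto x^3$, $y\mapsto y^3$.
\end{thm}

The freeness statements for $K=\Q$ and $K=\F_2$ are those of \cite{OpenAI} and \cite{W}. There is also a nonlinear version, for which we determine the exact set of admissible primes. Let $\Pent(K)$ be the set of all $\Phi\in K\langle\!\langle x,y\rangle\!\rangle$ with constant term $1$ and
\begin{equation}\label{eq:Pent}
\Phi_{1,2,34}\,\Phi_{12,3,4}=\Phi_{2,3,4}\,\Phi_{1,23,4}\,\Phi_{1,2,3}.
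\end{equation}
Such a series is automatically group-like and lies in the completion of $\cY$, see Lemma \ref{lem:basic}.

\begin{thm}\label{thm:group}
Let $p$ be a prime. The map
\[
\pi\colon\Pent(K)\longrightarrow\{\text{group-like elements of }K\langle\!\langle a,b\rangle\!\rangle\}
\]
is bijective for every commutative $\Z_{(p)}$-algebra $K$ if and only if $p\in\{2,3\}$.
\end{thm}

\begin{ex}
One has $\sigma_3=y_2+[y_0,y_1]$ and $\sigma_5=g(x,y)-g(y,x)$ with $g=2y_4+4[y_0,y_3]+[y_1,y_2]$. Modulo $2$ the $\sigma_{2m+1}$ are the generators of \cite{W}.
\end{ex}

We do not prove the equality $\dim\grt(\F_p)_n=d_n$ for $p\geq5$; for these primes we only have Theorem \ref{thm:all}. Some restriction on $K$ is needed in Theorem \ref{thm:lie}, because of Ihara's congruence modulo $691$ between the two brackets of weight $12$ \cite{Ihara02}. Over $\Q$, a different system of coordinates indexed by words in $2$ and $3$ comes from the Hoffman basis \cite{Anatomy}.

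\subsection{Reduction to finite fields}\label{sec:reduction}
The functor $\Pent$ is represented by a graded ring $\cO$. Its generators are the coefficients $c_w$ of $\Phi$, and its relations are the coefficients of \eqref{eq:Pent}. Group-like series in $a,b$ are represented by the shuffle algebra $\Sh$, the graded dual of $\Z\langle a,b\rangle$. The ranks $h_n$ of $\Sh_n$ satisfy $\sum h_nt^n=(1-t^2-t^3)^{-1}$. Theorem \ref{thm:group} concerns the ring morphism $\pi^*\colon\Sh\to\cO$.

The motivic Drinfeld associator defines a surjection from $\cO\otimes\Q$ onto the algebra $\mathcal H$ of motivic multiple zeta values, and $\dim\mathcal H_n=h_n$ by \cite{Brown}. Thus
\begin{equation}\label{eq:lower}
\operatorname{rank}\cO_n\geq h_n .
\end{equation}
By Nakayama's lemma and \eqref{eq:lower}, the map $\pi^*\otimes\Z_{(p)}$ is bijective as soon as $\pi^*\otimes\F_p$ is surjective.

Let $\pent_n(K)\subset K\langle x,y\rangle_n$ be the space of solutions of \eqref{eq:pent} in $U(\mathfrak t_4)\otimes K$, for $n\geq1$. The space $\pent_n(\F_p)$ is dual to the indecomposables of weight $n$ in $\cO\otimes\F_p$. Therefore $\pi^*\otimes\Z_{(p)}$ is bijective if and only if $\pi$ is injective on every $\pent_n(\F_p)$.

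\section{The map to \texorpdfstring{$K\langle a,b\rangle$}{K<a,b>}}
\subsection{First consequences of the pentagon}
We write $L_u$ and $R_u$ for left and right multiplication by $u$. If $f$ is a primitive element of a free algebra, and every $u_i$ commutes with every $v_j$, then
\begin{equation}\label{eq:add}
f(u_1+v_1,u_2+v_2,\dots)=f(u_1,u_2,\dots)+f(v_1,v_2,\dots).
\end{equation}
Group-like elements obey the multiplicative version of this rule.

Let $\mathcal U$ be the quotient of $U(\mathfrak t_4)$ by the central element $\sum_{i<j}t_{ij}$. After eliminating $t_{14}$, it is presented over $\Z$ by the relations
\begin{equation}\label{eq:six}
\begin{gathered}
{}[t_{12},t_{34}]=[t_{12},t_{13}+t_{23}]=[t_{23},t_{12}+t_{13}]=0,\\
[t_{23},t_{24}+t_{34}]=[t_{34},t_{23}+t_{24}]=[t_{13},t_{24}]=0.
\end{gathered}
\end{equation}
The next two lemmas adapt arguments of Furusho \cite{Furusho10}.

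\begin{lemma}\label{lem:basic}
Every $\Phi\in\Pent(K)$ is group-like, lies in the completion of $\cY$, and satisfies $\Phi(x,0)=\Phi(0,y)=\Phi(x,y)\Phi(y,x)=1$. Every $\psi\in\pent_n(K)$ is primitive, lies in $\cY$, and satisfies $\psi(x,0)=\psi(0,y)=0$ and \eqref{eq:anti}. It does not change when central elements are added to its arguments.
\end{lemma}
\begin{proof}
Keeping only $t_{12}$, or only $t_{34}$, in \eqref{eq:Pent} shows that $\Phi(x,0)$ and $\Phi(0,y)$ are idempotent, hence equal to $1$. The substitution
\[
t_{23}=0,\quad(t_{12},t_{24})=(x\otimes1,y\otimes1),\quad(t_{13},t_{34})=(1\otimes x,1\otimes y)
\]
respects \eqref{eq:six} and shows that $\Phi$ is group-like. Hence $\Phi$ is invariant under central translations, and it equals $1$ on commuting arguments. Write $\Phi=\sum\Phi_jx^j$ with $\Phi_j$ in the completion of $\cY$. The $y_k$ are invariant under translation of $x$, so $\Phi_j=0$ for $j>0$. The substitution $t_{12}=t_{34}=x$, $t_{23}=y$, $t_{13}=t_{24}=z$ gives $\Phi(y,x)\Phi(x,y)=1$. For the statements about $\psi$, take $\Phi=1+\epsilon\psi$ over $K[\epsilon]/(\epsilon^2)$.
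\end{proof}

In particular $\pent_1(K)=0$, and $\cO$ is a quotient of the shuffle algebra on $x,y$.

\begin{lemma}\label{lem:hex}
Every $\psi\in\pent_n(\F_3)$ satisfies \eqref{eq:hex}.
\end{lemma}
\begin{proof}
Let $H(x,y)$ be the left side of \eqref{eq:hex}. For $n=2$ it is a multiple of $3[x,y]$, so let $n\geq3$. Lemma \ref{lem:basic} gives $H(x,0)=0$, $H(y,x)=-H(x,y)$ and
\[
\psi_{I,J,L}-\psi_{J,I,L}+\psi_{J,L,I}=-H(t_{IJ},t_{IL}).
\]
Take the alternating sum of the pentagons for the orderings $1234$, $2134$, $2314$, $2341$. The result is
\[
H(u,v+w)+H(v,w)=H(u+v,w)+H(u,v)
\]
in the free algebra on $u=t_{12}$, $v=t_{13}$, $w=t_{14}$.

Call a word in $x,y$ mixed if it contains both letters. Compare the coefficients of words containing $u$, $w$ and a single $v$. This shows that two mixed words differing in one position have the same coefficient in $H$. For $n\geq3$ such changes connect all mixed words. So $H$ is a multiple of $(x+y)^n-x^n-y^n$. Since $H$ is antisymmetric, it vanishes.
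\end{proof}

\subsection{Characteristic 2}\label{sec:two}
The following is a short supplement to \cite{W}.

\begin{prop}\label{prop:two}
The map $\pi$ is injective on $\pent_n(\F_2)$. Its restriction to $\grt(\F_2)$ is a morphism of Lie algebras.
\end{prop}
\begin{proof}
Embed $\cY$ in $\F_2\langle A,B,C\rangle$ by $y_{2i}=\ad_A^iB$ and $y_{2i+1}=\ad_A^iC$. Let $P$ be the image of $\psi\in\pent_n(\F_2)$, and put $f=P(0,B,C)$. Consider the derivations
\[
E\colon(A,B,C)\mapsto([A,B],0,[A,B]),\qquad T\colon(A,B,C)\mapsto(0,[C,B],[A,B^2]).
\]
By \cite[\S\S3.1, 3.2]{W} there is a $\mathfrak t_4$-module containing $\F_2\langle A,B,C\rangle$ with the following property. For the five pairs of arguments $(u,v)$ in \eqref{eq:pent}, the operators $(u^2,v,[u,v])$ restrict on this subspace to
\[
(0,E,L_C+T),\ \ (L_A,L_B,L_C),\ \ (0,L_B,0),\ \ (L_A,E+L_B,L_A+T),\ \ (0,0,L_A).
\]
The third term of the pentagon vanishes. The operator $L_A$ commutes with $E+L_B$ and $T$, so by \eqref{eq:add} the fourth term is $f(E+L_B,T)+f(0,L_A)$. The fifth is $f(0,L_A)$. Hence the reconstruction formula of \cite{W} holds for all of $\pent_n(\F_2)$:
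\begin{equation}\label{eq:rec2}
P=f(E,L_C+T)(1)+f(E+L_B,T)(1).
\end{equation}

Let $\partial\colon(B,C)\mapsto(C,0)$ and $d\colon(B,C)\mapsto(B^2+C,[B,C])$ be derivations of $\F_2\langle B,C\rangle$. By \cite[\S3.3]{W}, the map $Q(r)=r(L_{B^2},\partial,L_C)(1)$ intertwines $E,T,L_B,L_C$ with $d,0,\partial,L_C$. By \eqref{eq:anti} we have $Q(P)=\psi(L_B,\partial)(1)=\psi(\partial,L_B)(1)=f$. Applying $Q$ to \eqref{eq:rec2} gives $f=f(d,L_C)(1)$. Since $d[B,C]=0$, it follows that $f=h(C,[B,C])$ for a unique $h\in\F_2\langle a,b\rangle$, and $h$ is primitive.

Both $E$ and $T$ preserve $\cY$ and its ideal $(y_0)$. In the quotient,
\[
Ey_1=y_2,\qquad Ey_2=Ty_1=0,\qquad Ty_2=[y_1,y_2].
\]
So on the subalgebra generated by $y_1,y_2$ we have $T=\ad_{y_1}$ and $L_C+T=R_{y_1}$. Now \eqref{eq:rec2} and \eqref{eq:add} give
\[
P\equiv h(R_{y_1},R_{y_2})(1)+h(\ad_{y_1},\ad_{y_2})(1)=h(y_1,y_2)\pmod{y_0}.
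\]
Thus $\pi\psi=h$, which determines $f$ and then $P$. The last assertion holds because $\psi\mapsto f$ is a morphism of Lie algebras on $\grt(\F_2)$, by \cite[Lemma 4.2]{W}.
\end{proof}

\section{Proof of Theorem \ref{thm:all}(i)}\label{sec:drop}
Hirose, Maesaka, Seki and Watanabe \cite{HMSW} proved that every multiple zeta value is an integer combination of values $\zeta(k_1,\dots,k_r)$ with all $k_i\geq2$. A reduction with rational coefficients had been described by \'Ecalle \cite{Ecalle}. We need such a reduction for solutions of \eqref{eq:pent} over an arbitrary field. To obtain it we assemble the nested sums of \cite{HMSW} into iterated integrals in two variables with integer coefficients. We then pair these with the pentagon, as in \cite{Furusho11}.

\subsection{Relations from iterated integrals}
For words $w$ in $x,y$ let $I_w(s)$ be the iterated integrals, regularized at $0$, defined by $I_\emptyset=1$, $dI_{xw}=I_w\dlog s$ and $dI_{yw}=I_w\dlog(1-s)$. They are linearly independent. For $w=x^{k_1-1}y\cdots x^{k_r-1}y$ one has
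\[
(-1)^rI_w(s)=\mathrm{Li}_{k_1,\dots,k_r}(s):=\sum_{n_1>\dots>n_r>0}\frac{s^{n_1}}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
Let $\mathcal D$ be the $\Z$-span of the logarithmic differentials of $\alpha,\beta,1-\alpha,1-\beta,1-\alpha\beta$. Put $\cL_0=\Z$. For $d\geq1$ let $\cL_d$ consist of the $F\in\Q[[\alpha,\beta]]$ with $F(0,0)=0$ and $dF\in\cL_{d-1}\cdot\mathcal D$.

\begin{lemma}\label{lem:stokes}
Let $F\in\cL_d$, $d\geq1$, extend continuously to $[0,1]^2$. Suppose that
\[
F(\alpha,0)=F(0,\beta)=0,\qquad F(\alpha,1)=I_v(\alpha),\qquad F(1,\beta)=I_{v'}(\beta),
\]
where $v,v'$ are integer combinations of words of length $d$. Then every $\psi\in\pent_d(K)$ has the same coefficient at $v$ and at $v'$.
\end{lemma}
\begin{proof}
The Knizhnik--Zamolodchikov form of the points $0,\alpha\beta,\beta,1$ is
\[
\Omega=t_{12}\dlog(\alpha\beta)+t_{13}\dlog\beta+t_{23}\dlog(\beta-\alpha\beta)+t_{24}\dlog(1-\alpha\beta)+t_{34}\dlog(1-\beta).
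\]
Write $\Omega=\sum t_i\omega_i$. The $\omega_i$ form a basis of $\mathcal D$, and the coefficients of $\Omega\wedge\Omega$ span the relations \eqref{eq:six} over $\Q$. Let $\cG$ be the solution of $d\cG=\Omega\cG$ on the open square, with values in the completion of $\mathcal U\otimes\mathbb R$, that is asymptotic to $\alpha^{t_{12}}\beta^{t_{12}+t_{13}+t_{23}}$ at the origin. Its coefficients in a basis of $\mathcal U\otimes\Q$ are linearly independent over the rational functions \cite[\S3]{Brown09}.

We claim that each $F\in\cL_d$ equals $\xi(\cG)$ for a linear form $\xi\colon\mathcal U_d\to\Z$. By induction $dF=\sum\xi_i(\cG)\omega_i$. Define $\xi$ on the free algebra by $\xi(t_iu)=\xi_i(u)$. Since $dF$ is closed, linear independence gives $\sum_{i,j}\xi(t_it_ju)\,\omega_i\wedge\omega_j=0$ for all $u$. So $\xi$ descends to $\mathcal U_d$. The functions $F$ and $\xi(\cG)$ have the same differential and regularized value $0$ at the origin. This proves the claim.

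Blow up the corner $(1,1)$ by $1-\alpha=\varrho s$, $1-\beta=\varrho(1-s)$. The square becomes a pentagon with sides $\beta=1$, $\alpha=0$, $\varrho=0$, $\alpha=1$, $\beta=0$. On these sides $\Omega$ has regularized restriction $u\dlog s+u'\dlog(1-s)$, with $(u,u')$ equal to
\[
(t_{12},t_{23}+t_{24}),\quad(t,t_{34}),\quad(t_{23},t_{34}),\quad(t,t_{24}+t_{34}),\quad(t_{12},t_{23}),
\]
where $t=t_{12}+t_{13}+t_{23}$. By Lemma \ref{lem:basic}, the elements $\psi(u,u')$ are the five terms of \eqref{eq:pent}.

The regularized restriction of $\cG$ to a side is $\sum_wI_w(s)\,w(u,u')$ times a constant series with constant term $1$. Hence the boundary value of $F$ is $\sum_{|w|=d}\xi(w(u,u'))I_w$ plus a real combination of shorter $I_w$. On the second, third and fifth sides this boundary value is constant, so $\xi(w(u,u'))=0$ for all $w$. On the first and fourth sides, $\xi(w(u,u'))$ is the coefficient of $w$ in $v$ and in $v'$ respectively. These are equalities of integers. Now apply $\xi\otimes K$ to \eqref{eq:pent}.
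\end{proof}

\subsection{Nested sums}
Let $W$ be the weight completion of $\Q\langle e_1,e_2,\dots\rangle$, with $e_k$ of weight $k$. In the rest of this section $N=n+m$. Put
\begin{gather*}
U(n)=1+\sum_{k\geq1}e_kn^{-k},\qquad V(m)=(1-e_1/m)^{-1},\\
Z(n,m)=U(n)V(m+1)\,U(n-1)V(m+2)\cdots U(1)V(N),\qquad Z(0,m)=1.
\end{gather*}
The coefficients of $Z(N,0)$ at words not starting with $e_1$ are the diamond sums of \cite{HMSW}.

The equations
\[
e_k'=e_k+N^{-1}(e_{k+1}'-e_{k+1}+e_1e_k'-e_ke_1')\qquad(k\geq1)
\]
determine power series $e_k'=e_k+N^{-1}[e_1,e_k]+\cdots$ in $N^{-1}$. The coefficient of $N^{-j}$ is an integral polynomial of weight $k+j$. Let $\tau_N$ be the automorphism $e_k\mapsto e_k'$ of $W$. Comparing powers of $n$, the equations say that
\begin{equation}\label{eq:YB}
(N-n-e_1)\,\tau_N(U(n))=U(n)\,(N-n-e_1').
\end{equation}
For $n,m\geq1$ this reads $V(m)U(n)=\tau_N(U(n)V(m))$. Define an invertible operator by $C_N(w)=\tau_N(w)V(N)$. Regrouping the factors of $Z(n,m)$ gives
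\begin{align}
U(n)^{-1}Z(n,m)&=V(m+1)Z(n-1,m+1)=C_NZ(n-1,m)&&(n\geq1),\label{eq:Z1}\\
V(m)Z(n,m)&=C_NZ(n,m-1)&&(m\geq1).\label{eq:Z2}
\end{align}
The operators $C_N$, $L_{U(n)}$, $L_{V(m)}$, and all their products and inverses, have a common form. Each is the identity plus a sum of terms $\mu\cdot O$. Here $\mu$ is a monomial of some degree $k\geq1$ in $1/n,1/m,1/N$, and $O$ is an integral operator raising the weight by $k$. We call such operators \emph{homogeneous}.

Let $\mathcal Q$ be the $\Z$-span of the functions $\ell^{-i}\ell'^{-j}$, where $i,j\geq1$ and $\ell,\ell'$ are two different elements of $\{n,m,N\}$. By the identity $\frac1{nm}=\frac1{nN}+\frac1{mN}$, it is stable under division by $n$, $m$ and $N$. For a function $q(n,m)$ and $j\geq0$ put
\[
[q]=\sum_{n,m\geq1}q\,Z(n,m)\alpha^n\beta^N,\qquad B_j=\sum_{n\geq1}n^{-j}Z(n,0)(\alpha\beta)^n,\qquad B_j'=\sum_{m\geq1}m^{-j}\beta^m .
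\]
Put $\cM_0=\Z$. For $d\geq1$, let $\cM_d$ be the $\Z$-span of the coefficients at words of weight $d-j$ in $B_j$, $B_j'$ and $[q]$. Here $j\geq1$, and $q\in\mathcal Q$ is homogeneous of degree $-j$.

\begin{lemma}\label{lem:pure}
One has $\cM_d\subset\cL_d$.
\end{lemma}
\begin{proof}
It suffices to show that each generator of $\cM_d$ has differential in $\cM_{d-1}\cdot\mathcal D$. This is clear for $B_j'$. We have $dB_j=B_{j-1}\dlog(\alpha\beta)$. Put $s_n=\beta$, $s_m=\alpha\beta$ and $s_N=\alpha$. For $q=\ell^{-i}\ell'^{-j}$ we then have
\[
d[q]=\pm[\ell q]\dlog s_{\ell'}\pm[\ell'q]\dlog s_\ell .
\]
So we only need to treat $X\dlog s$ for $(X,s)=(B_0,\alpha\beta)$ and for $(X,s)=([\ell^{-j}],s_\ell)$. In each case we show that $(1-s)X=X'+sX''$, where the relevant coefficients of $X'$ and $X''$ lie in $\cM_{d-1}$. This is enough, since then
\[
X\dlog s=X'\dlog s-(X'+X'')\dlog(1-s).
\]

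Summation by parts gives
\begin{align*}
(1-\alpha\beta)B_0&=\sum_{n\geq1}\bigl(Z(n,0)-Z(n-1,0)\bigr)(\alpha\beta)^n+\alpha\beta,\\
(1-\beta)[n^{-j}]&=\sum_{n,m\geq1}n^{-j}\bigl(Z(n,m)-Z(n,m-1)\bigr)\alpha^n\beta^N+\beta B_j,\\
(1-\alpha\beta)[m^{-j}]&=\sum_{n,m\geq1}m^{-j}\bigl(Z(n,m)-Z(n-1,m)\bigr)\alpha^n\beta^N+\alpha\beta B_j'.
\end{align*}
By \eqref{eq:Z1} and \eqref{eq:Z2}, the second term of each difference is a homogeneous operator applied to the first. In the second line the operator involves only $m,N$, and in the third only $n,N$. So in these two lines the resulting rational functions lie in $\mathcal Q$, and the first line only involves the $B_k$ with $k\geq1$.

For $\ell=N$, equation \eqref{eq:Z1} gives
\[
\sum_{n\geq1,\,m\geq0}N^{-j}U(n)^{-1}Z(n,m)\alpha^n\beta^N=\alpha\sum_{n\geq0,\,m\geq1}N^{-j}V(m)Z(n,m)\alpha^n\beta^N .
\]
Each of the two sums equals $[N^{-j}]$ plus terms of the required kind.
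\end{proof}

\subsection{Removing the entries equal to one}
Let $w=e_{k_1}\cdots e_{k_r}$ have weight $d$, with $k_1\geq2$. Write $\langle w,\cdot\rangle$ for the coefficient of $w$. It vanishes on $e_1W$, so it is unchanged by left multiplication with $V(m)$. Put
\[
\zeta(n,N)=\langle w,Z(n,N-n)\rangle\quad(n\leq N),\qquad\zeta(n,N)=\zeta(N,N)\quad(n\geq N),
\]
and
\[
F=(1-\alpha)(1-\beta)\sum_{n,N\geq0}\zeta(n,N)\alpha^n\beta^N .
\]
By \eqref{eq:Z1} and \eqref{eq:Z2}, the coefficient of $\alpha^n\beta^N$ in $F$ is
\begin{align*}
&\bigl\langle w,(1-C_N^{-1})\bigl((V(m)-U(n)^{-1})Z(n,m)\bigr)\bigr\rangle&&\text{if }0<n<N,\\
&\bigl\langle w,(1-U(N)^{-1})Z(N,0)\bigr\rangle&&\text{if }0<n=N,
\end{align*}
and zero otherwise. Thus $F\in\cM_d\subset\cL_d$, and $F$ vanishes on both axes.

The terms of $\zeta(n,N)$ that use no letter of a factor $V$ add up to the partial sum of $\zeta(k_1,\dots,k_r)$ with $n_1\leq\min(n,N)$. In a term that uses a letter of $V(N+1-i)$, the first letter of $w$ comes from some $U(j)$ with $j\geq i$. With $H_N=\sum_{i\leq N}1/i$, these terms therefore add up to at most
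\[
d\,(2H_N)^d\sum_{1\leq i\leq j\leq N}\frac1{j^2(N+1-i)}=O(H_N^{d+1}/N).
\]
So $\zeta(n,N)$ extends continuously to $(\mathbb N\cup\{\infty\})^2$. The function $F$ is its average with respect to two geometric distributions. Hence $F$ extends continuously to $[0,1]^2$, and
\[
F(\alpha,1)=\mathrm{Li}_{k_1,\dots,k_r}(\alpha),\qquad F(1,\beta)=(1-\beta)\sum_N\langle w,Z(N,0)\rangle\beta^N .
\]

By \eqref{eq:Z1} we have $Z(N,0)=L_{U(N)}C_NZ(N-1,0)$. The operator $L_{U(N)}C_N$ preserves $e_1W$, by \eqref{eq:YB} with $n=N$. Its expansion starts with $1+2N^{-1}L_{e_1}$. So on $W/e_1W$ it has the form $1+\sum_{l\geq2}N^{-l}O_l$, with $O_l$ integral of weight $l$. It follows that $F(1,\beta)$ is an integer combination of functions $\mathrm{Li}_{l_1,\dots,l_s}(\beta)$ of weight $d$ with all $l_i\geq2$.

Now let $\psi\in\pent_d(K)$ vanish at the words listed in Theorem \ref{thm:all}(i). By Lemma \ref{lem:stokes} it vanishes at every word that starts with $x$ and ends with $y$. It also vanishes at $x^d$ and $y^d$ and, being primitive, at all shuffle products. Shuffling with $x^j$ and using induction on the number of final letters $x$, we see that $\psi$ vanishes at all words starting with $x$. Shuffling with $y^j$ and using induction on the number of initial letters $y$, we get $\psi=0$. \hfill\qed

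\section{Proof of Theorem \ref{thm:all}(ii)}\label{sec:odd}
Let $p$ be odd. By extension of scalars it suffices to take $K=\F_p$.

\subsection{A representation of \texorpdfstring{$\mathfrak t_4$}{t4}}
The following construction is an analogue for odd $p$ of \cite[Lemma 3.1]{W}. It is modelled on the covering $s\mapsto s^p$; compare the interpretation of the case $p=2$ in \cite{Markarian}.

Let $\cR=\F_p\langle A,y_0,\dots,y_{p-1}\rangle$, and let $\iota\colon\cR\to\F_p\langle x,y\rangle$ send $A$ to $x^p$ and $y_k$ to $y_k$. Adjoin central variables $\varepsilon,\eta$ with $\varepsilon^p=\eta^p=0$, and put
\[
Y(\varepsilon)=\sum_{k<p}y_k\frac{\varepsilon^k}{k!},\qquad\delta=(\varepsilon-\eta)^{p-1},\qquad\theta=\frac{\varepsilon^p-\eta^p-(\varepsilon-\eta)^p}p .
\]
The division in $\theta$ is carried out over $\Z$. Put $\theta'=\partial_\varepsilon\theta=\varepsilon^{p-1}-\delta$. We have $(\varepsilon-\eta)^p=0$, and monomials of degree greater than $2p-2$ vanish. Hence
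\begin{equation}\label{eq:nil}
\delta^2=\delta\theta=\theta^2=\theta\theta'=0,\qquad\delta Y(\varepsilon)=\delta Y(\eta).
\end{equation}
Define an $\eta$-linear derivation $E$ of $\cR[\eta]$, extended $\varepsilon$-linearly, by
\begin{equation}\label{eq:E}
E(A)=[A,Y(\eta)],\qquad E(Y(\varepsilon))=[G,Y(\varepsilon)],\qquad\text{where }G=\delta A+\theta[A,Y(\eta)].
\end{equation}
At $\varepsilon=0$ we have $G=\eta^{p-1}A$. At $\varepsilon=\eta$ we have $G=0$, so $E(Y(\eta))=0$.

\begin{lemma}\label{lem:rep}
The algebra $\mathcal U$ acts on $\cR[\varepsilon,\eta]$ by
\begin{gather*}
t_{12}\mapsto\partial_\eta,\qquad t_{13}\mapsto\partial_\varepsilon-\theta'L_A,\qquad t_{23}\mapsto-\delta L_A,\\
t_{34}\mapsto L_{Y(\varepsilon)},\qquad t_{24}\mapsto E-\theta L_{E(A)}.
\end{gather*}
\end{lemma}
\begin{proof}
We check \eqref{eq:six}. The first three relations hold because $t_{13}+t_{23}$ acts by $\partial_\varepsilon-\varepsilon^{p-1}L_A$, and because $(\partial_\varepsilon+\partial_\eta)\delta=0$. By \eqref{eq:nil}, the fourth commutator is multiplication by $\delta(E(A)-[A,Y(\varepsilon)])=0$. The element $t_{23}+t_{24}$ acts by $E-L_G$, which commutes with $L_{Y(\varepsilon)}$ by \eqref{eq:E}. The last commutator is $-\theta'L_{E(A)}+\theta'L_{E(A)}=0$, again by \eqref{eq:nil}.
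\end{proof}

\subsection{Reconstruction and injectivity}
Let $\psi\in\pent_n(\F_p)\subset\cY$. Let $P\in\cR$ be its image under $y_{pi+k}\mapsto\ad_A^iy_k$, so that $\iota P=\psi$. Let $f(y_0,\dots,y_{p-1})$ be the primitive element obtained from $P$ by setting $A=0$. For an $\eta$-linear operator $v=\sum v_k\eta^k/k!$ on $\cR[\eta]$ put
\[
\psi\langle v\rangle:=\psi(\partial_\eta,v)|_{\eta=0}=f(v_0,\dots,v_{p-1})\in\operatorname{End}(\cR).
\]

\begin{prop}\label{prop:rec}
One has
\begin{equation}\label{eq:rec}
L_P=\psi\langle E+L_{Y(\eta)}\rangle-\psi\langle E-\eta^{p-1}L_A\rangle+\psi\langle-\eta^{p-1}L_A\rangle .
\end{equation}
\end{prop}
\begin{proof}
Evaluate \eqref{eq:pent} in the representation of Lemma \ref{lem:rep}. For each of the five pairs $(u,v)$, the operators $\ad_u^kv$ commute with $\varepsilon$ and $\eta$. Since $\psi\in\cY$, each term thus descends to the quotient $\cR$ in which $\varepsilon=\eta=0$. We compute the five induced operators.

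In $\psi_{1,2,34}$ and $\psi_{1,2,3}$ we may set $\varepsilon=0$ first. This gives $\psi\langle E-\eta^{p-1}L_A\rangle$ and $\psi\langle-\eta^{p-1}L_A\rangle$. The term $\psi_{2,3,4}$ becomes $\psi(0,L_{y_0})=0$.

In $\psi_{12,3,4}$ we have $u=\partial_\varepsilon-\varepsilon^{p-1}L_A$ and $v=L_{Y(\varepsilon)}$. For $k<p$ the operator $\ad_u^kv$ equals $L_{y_k}$ at $\varepsilon=0$. Moreover $u^p=-(p-1)!\,L_A=L_A$. So this term becomes $L_P$.

In $\psi_{1,23,4}$ both arguments commute with $\varepsilon-\eta$, so we may set $\varepsilon=\eta$ first. They become $\partial_\eta-\eta^{p-1}L_A$ and $E+L_{Y(\eta)}$. By \eqref{eq:E}, $L_A$ commutes with every coefficient of $E+L_{Y(\eta)}$. So this term becomes $\psi\langle E+L_{Y(\eta)}\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(ii)]
Let $\psi\in(x^p,y^p)$. Let $\bar\cR$ be the quotient of $\cR$ by the ideal generated by the coefficients of $Y(\varepsilon)^2$. By \eqref{eq:E}, the derivation $E$ descends to $\bar\cR[\eta]$. We use the following case of Jacobson's formula: if the elements $\ad_u^iv$ commute with each other, then $(u+v)^p=u^p+v^p+\ad_u^{p-1}v$.

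We first show that $E^p=0$ on $\bar\cR[\eta]$. Since $E(Y(\eta))=0$, we have $E^iA=(-\ad_{Y(\eta)})^iA$. In particular $E^pA=0$. By \eqref{eq:nil},
\[
(E-L_G)^p=E^p-L_{E^{p-1}G},\qquad E^{p-1}G=\delta\,E^{p-1}A .
\]
The last element commutes with $Y(\varepsilon)$, because $\delta[Y(\varepsilon),E^{p-1}A]=-\delta E^pA=0$. The operator $E-L_G$ commutes with $L_{Y(\varepsilon)}$ as well. Hence $E^p(Y(\varepsilon))=0$, and the derivation $E^p$ vanishes.

It follows that $E+L_{Y(\eta)}$ has vanishing $p$-th power, as do $\partial_\eta$ and $\eta^{p-1}L_A$. So the first and third terms on the right of \eqref{eq:rec} vanish on $\bar\cR$.

The operator $v=E-\eta^{p-1}L_A$ is $E-L_G$ at $\varepsilon=0$, so it commutes with $L_{y_0}$. Thus $v$ and $\partial_\eta$ act on $(\bar\cR/y_0\bar\cR)[\eta]$. There
\[
v^p=-\eta^{p-1}L_{\ad_{y_0}^{p-1}A}=0,
\]
since $\ad_{y_0}^2A=-2y_0Ay_0$ and $\ad_{y_0}^3A=0$ in $\bar\cR$. So the second term vanishes on $\bar\cR/y_0\bar\cR$.

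Applying \eqref{eq:rec} to $1$ now gives $P\in y_0\bar\cR$. The map $\iota$ sends the coefficients of $Y(\varepsilon)^2$ to the elements $\ad_x^k(y^2)/k!$. Hence every word occurring in $\psi$ starts with $y$ or contains $yy$. By Theorem \ref{thm:all}(i), $\psi=0$.
\end{proof}

\section{The upper bound in characteristic 3}\label{sec:three}
We keep the notation of Section \ref{sec:odd} and take $p=3$. Then $\theta=\varepsilon\eta(\varepsilon-\eta)$. Write $E=E_0+\eta E_1-\eta^2E_2$, and put
\[
F_0=E_0,\qquad F_1=E_1,\qquad F_2=E_2+\ad_A,\qquad S_k=F_k+L_{y_k}.
\]
The operator $S_k$ has weight $k+1$ and commutes with $L_A$. Put $c=[y_0,y_1]$ and $w=[[A,y_0],y_0]$. Expanding \eqref{eq:E} gives
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&A&y_0&y_1&y_2\\\hline
F_0&[A,y_0]&0&0&-[A,y_0]\\
F_1&[A,y_1]&0&[A,y_0]&-[A,y_1]-w\\
F_2&[A,y_2]&0&w&-[A,c].
\end{array}
\end{equation}

\begin{lemma}\label{lem:S}
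One has $P=f(S_0,S_1,S_2)(1)$.
\end{lemma}
\begin{proof}
Put $(u_0,u_1,u_2)=(0,0,A)$, and write $f(v_k)$ for $f(v_0,v_1,v_2)$. Then \eqref{eq:rec} reads
\[
L_P=f(E_k+L_{y_k})-f(E_k+L_{u_k})+f(L_{u_k}).
\]
The product $\cR\otimes\cR\to\cR$ intertwines $(E_k+L_{y_k}-R_{u_k})\otimes1+1\otimes(E_k+L_{u_k})$ with $E_k+L_{y_k}$. So \eqref{eq:add} yields
\[
P=f(E_k+L_{y_k}-R_{u_k})(1)+f(L_{u_k})(1).
\]
These two families of operators commute with each other, and their sums are the $S_k$. A second application of \eqref{eq:add} finishes the proof.
\end{proof}

Let $I\subset\cR$ be the ideal generated by $r=A+y_2-c+y_0^3$, by $y_0^3$ and by $[y_0,c]$. Since $\iota(r)=(x+y)^3$ and $\iota[y_0,c]=[x,y^3]$, we have $\iota(I)\subset(y^3,z^3)$.

\begin{lemma}\label{lem:I}
The operators $S_k$ descend to $\cR/I$, where they satisfy
\[
S_0^3=0,\qquad[S_0,[S_0,S_1]]=0,\qquad S_2=[S_0,S_1]-L_A .
\]
\end{lemma}
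\begin{proof}
From \eqref{eq:table} we find $F_0r=F_1r=0$ and $F_2r=[A,r]$. All $F_k$ kill $y_0^3$. They send $[y_0,c]$ to $0$, $-\ad_{y_0}^3A$ and $\ad_{y_0}^4A$ respectively, and $\ad_{y_0}^3=\ad_{y_0^3}$. So $I$ is stable.

The algebra $\cR/I$ is generated by $A,y_0,y_1$, with $y_2=c-A$. The derivation $[F_0,F_1]$ sends these generators to $[A,c]$, $0$, $w$. It therefore equals $F_2$. On the same generators one checks that $F_0^3=[F_0,F_2]=0$. Now
\[
S_0^3=F_0^3+L_{y_0^3},\qquad[S_0,S_1]=F_2+L_c,\qquad[S_0,F_2+L_c]=[F_0,F_2]+L_{[y_0,c]},
\]
and the three relations follow.
\end{proof}

Let $\ell_n$ be the dimension in weight $n$ of the free restricted Lie algebra on $a,b$ over $\F_3$.

\begin{prop}\label{prop:bound}
One has $\dim\pent_n(\F_3)\leq\ell_n$ and $\dim(\cO_n\otimes\F_3)=h_n$.
\end{prop}
\begin{proof}
Let $\mathfrak s\subset\operatorname{End}(\cR/I)$ be the restricted Lie algebra generated by $S_1$ and $[S_0,S_1]$. These operators have weights $2$ and $3$, so $\dim\mathfrak s_n\leq\ell_n$. By Lemma \ref{lem:I}, $\F_3S_0+\mathfrak s$ is a restricted Lie algebra too. Being primitive, $f$ is a restricted Lie polynomial. So for $n\geq2$ we get a linear map
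\[
\pent_n(\F_3)\to\mathfrak s_n,\qquad\psi\mapsto f(S_0,S_1,[S_0,S_1]).
\]

Let $\psi$ lie in its kernel. Lemmas \ref{lem:S} and \ref{lem:I} and \eqref{eq:add} give $P\equiv f(0,0,-A)$ modulo $I$. Hence
\[
\psi(x,y)\equiv\lambda x^n\pmod{(y^3,z^3)}
\]
for some $\lambda\in\F_3$. Permuting $x,y,z$, we see that $\psi(z,x)$ and $\psi(z,y)$ are both congruent to $\lambda z^n$ modulo $(x^3,y^3)$. By Lemma \ref{lem:hex},
\[
\psi(x,y)=\psi(z,y)-\psi(z,x)\in(x^3,y^3).
\]
Theorem \ref{thm:all}(ii) shows that $\psi=0$. This proves the first claim.

The ring $\cO\otimes\F_3$ therefore needs at most $\ell_n$ generators in weight $n$. Their cubes vanish, because the ring is a quotient of a shuffle algebra in characteristic $3$. Its Hilbert series is thus bounded coefficientwise by $\prod_n(1+t^n+t^{2n})^{\ell_n}$. By the restricted Poincar\'e--Birkhoff--Witt theorem this product is $(1-t^2-t^3)^{-1}$. The reverse bound is \eqref{eq:lower}.
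\end{proof}

\section{The Ihara bracket and free generators}
\subsection{Two operators in characteristic 3}
We identify a linear form $\lambda\colon\cO_n\to\F_3$ with the polynomial $\sum_w\lambda(c_w)w$. These polynomials form a subspace $\Lambda_n\subset\cY$, of dimension $h_n$ by Proposition \ref{prop:bound}. Its primitive elements are $\pent_n(\F_3)$, and $\pi|_{\Lambda_n}$ is dual to $\pi^*\otimes\F_3$.

Put $s_\psi=L_\psi+D_\psi$, so that $s_\psi(1)=\psi$. A direct computation gives
\begin{equation}\label{eq:s}
[s_\psi,s_\varphi]=s_{\{\psi,\varphi\}},\qquad[\chi,s_\varphi]=s_{\chi(\varphi)}.
\end{equation}
Let $\varphi_3=y_2+[y_0,y_1]\in\grt(\F_3)$, and consider the operators $s_2=\chi+s_{y_1}$ and $s_3=s_{\varphi_3}$.

We obtain these two operators from the Galois action. The use of an element with nontrivial cyclotomic character for integrality questions appears in \cite{Sharifi,APS}. We need the following facts from \cite{Drinfeld,Ihara90}. Embed the free pro-$3$ group on $X,Y$ in $\Z_3\langle\!\langle x,y\rangle\!\rangle$ by $X=1+x$, $Y=1+y$. Each $g\in\operatorname{Gal}(\bar\Q/\Q)$, with cyclotomic character $\mu\in\Z_3^\times$, acts by $X\mapsto X^\mu$, $Y\mapsto f_g^{-1}Y^\mu f_g$, and the following hold.
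\begin{enumerate}[(a)]
\item One has $f_{gg'}=f_g\cdot g(f_{g'})$. The element $f_g$ satisfies the pentagon equation in the pro-$3$ pure braid group on four strands. This is \eqref{eq:Pent} with sums of $t_{ij}$ replaced by products of Artin generators.
\item One has $f_g=1+\frac{\mu^2-1}{24}[x,y]+\cdots$.
\item If $\mu=1$, the coefficient of $x^2y$ in $f_g$ is a unit times the third Soul\'e character. Modulo $3$ this character is, up to sign, the Kummer character of $3$. So the coefficient is a unit for some $g$.
\end{enumerate}

\begin{lemma}\label{lem:galois}
Let $u(s_2,s_3)$ be a word of weight $n$ in $s_2,s_3$. Then $u(s_2,s_3)(1)\in\Lambda_n$.
\end{lemma}
\begin{proof}
Let $M\subset\F_3\langle\!\langle x,y\rangle\!\rangle$ be the span of the reductions of the $f_g$. It contains $1$, and by (a) it is stable under the operators $m\mapsto f_g\,g(m)-m$. For $\mu=4$ the part of lowest weight of this operator is $s_2$, by (b). For a suitable $g$ with $\mu=1$ it is $s_3$, by (c) and because $\pent_3(\F_3)=\F_3\varphi_3$. So some $m=\sum a_gf_g\in M$ has no terms of weight less than $n$, and has weight $n$ part $m_n=u(s_2,s_3)(1)$.

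For a polynomial $q$ in the variables $c_w$ put $\lambda(q)=\sum a_gq(f_g)$. On group elements, $c_vc_w$ equals the coefficient of the shuffle product of $v$ and $w$, plus a combination of coefficients of shorter words. Hence $\lambda$ kills all polynomials of weight less than $n$.

The graded ring of the augmentation filtration of the pure braid group ring is $U(\mathfrak t_4)$, and it is torsion free \cite{FalkRandell,Papadima}. So by (a), each defining relation of $\cO$ agrees on all the $f_g$ with a fixed polynomial of smaller weight. Therefore $\lambda$ kills the weight $n$ part of the ideal of relations. It descends to $\cO_n$, and the associated polynomial is $m_n$.
\end{proof}

\begin{lemma}\label{lem:pi}
The operators $s_2,s_3$ preserve $\cY$, and
\[
\pi s_2=-(L_a+R_a)\pi,\qquad\pi s_3=R_b\pi .
\]
\end{lemma}
\begin{proof}
Write $\partial=\ad_x$ and $D=\chi+D_{y_1}$. Then
\[
D(y_k)=ky_{k+2}+\partial^k(y_0^3+[y_0,y_1]),\qquad D_{\varphi_3}(y_k)=\partial^k[y_0,\varphi_3].
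\]
The derivation $\partial^3$ maps $\cY$ into $\ker\pi$. So both expressions lie in $\ker\pi$ for $k\geq3$, and visibly also for $k=0$. Hence $D$ and $D_{\varphi_3}$ descend to $\F_3\langle a,b\rangle$. The cases $k=1,2$ show that $D$ induces $(a,b)\mapsto(0,[a,b])$, and that $D_{\varphi_3}$ induces $(a,b)\mapsto([a,b],0)$. These derivations are $L_a-R_a$ and $R_b-L_b$. Adding $L_a$ and $L_b$ respectively gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:group}}
For $p=2$ the result follows from Proposition \ref{prop:two} and Section \ref{sec:reduction}.

Let $p=3$. By Lemmas \ref{lem:galois} and \ref{lem:pi}, the image $\pi(\bigoplus\Lambda_n)$ contains the smallest subspace $J\subset\F_3\langle a,b\rangle$ that contains $1$ and is stable under $L_a+R_a$ and $R_b$. We show by induction on the weight that $J$ contains every word. Words ending in $b$ are obtained with $R_b$. If $w$ ends in $b$, then
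\[
(L_a+R_a)(wa^j)=awa^j+wa^{j+1},
\]
so a second induction on $j$ gives all words $wa^j$. Finally $(L_a+R_a)a^j=2a^{j+1}$. Thus $\pi\colon\Lambda_n\to\F_3\langle a,b\rangle_n$ is surjective. Both spaces have dimension $h_n$, so $\pi^*\otimes\F_3$ is bijective. By Section \ref{sec:reduction}, so is $\pi^*\otimes\Z_{(3)}$.

Let $p=2k+1\geq5$. By the case $p=2$, the maps $\Sh\otimes\Q\to\cO\otimes\Q\to\mathcal H$ are isomorphisms. Euler's formula holds in $\mathcal H$, so
\[
c_{x^{2k-1}y}=\pm\frac{24^kB_{2k}}{2\,(2k)!}\,c_{xy}^k\qquad\text{in }\cO\otimes\Q,
\]
where now $B_{2k}$ is the Bernoulli number. We have $c_{xy}=\pi^*(a)$, and the $k$-th shuffle power of $a$ is $k!$ times the word $a^k$. By the von Staudt--Clausen theorem, $p$ divides the denominator of $B_{2k}$. So the unique rational preimage of $c_{x^{2k-1}y}$ is not $p$-integral, and $\pi^*\otimes\Z_{(p)}$ is not surjective. \hfill\qed

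\subsection{Proof of Theorem \ref{thm:lie}}
For every $K$ we have $\grt(K)_1=0$ by Lemma \ref{lem:basic}, and $\grt(K)_2=0$ by \eqref{eq:cab}. Let $n\geq3$. By Lazard elimination, the part of $\Lie(a,b)$ of weight at least $3$ is free on the elements $\ad_a^{m-1}b$. Its rank in weight $n$ is thus $d_n$.

For $p=2,3$ we have shown that $\pi$ is injective on $\pent_n(\F_p)$. Together with Brown's lower bound this gives
\[
d_n\leq\dim\grt(\Q)_n\leq\dim\grt(\F_p)_n\leq d_n .
\]
So the integer matrix of \eqref{eq:anti}--\eqref{eq:pent} has the same rank over $\Q$, $\F_2$ and $\F_3$. Its nonzero elementary divisors are therefore prime to $6$. It follows that
\begin{equation}\label{eq:base}
\grt(K)=\grt(\Z_{(6)})\otimes K
\end{equation}
for every $\Z_{(6)}$-algebra $K$. In particular $\grt(K)$ is closed under the Ihara bracket. The map $\pi\colon\grt(\Z_{(6)})_n\to\Lie_{\Z_{(6)}}(a,b)_n$ is bijective modulo $2$ and modulo $3$, hence bijective.

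Now work over $\F_3$. Starting from $\varphi_3$, define $\varphi_5,\varphi_7,\dots$ by the recursion \eqref{eq:recursion}. These are Lie polynomials, since $\ad_{x^3}=\ad_x^3$ and $\ad_{y^3}=\ad_y^3$. By \eqref{eq:s},
\[
s_{\varphi_{2m+1}}=\ad_{s_2}^{m-1}(s_3).
\]
Lemma \ref{lem:galois} shows that $\varphi_{2m+1}\in\pent_{2m+1}(\F_3)$. By Lemma \ref{lem:pi}, the operator $s_{\varphi_{2m+1}}$ induces right multiplication by $\ad_a^{m-1}b$ on $\F_3\langle a,b\rangle$. Hence $\pi\varphi_{2m+1}=\ad_a^{m-1}b$, and $\varphi_{2m+1}$ is the reduction of $\sigma_{2m+1}$. This proves \eqref{eq:recursion}.

The same description of the induced operators, together with \eqref{eq:s}, shows that $-\pi$ is a morphism of Lie algebras on the subalgebra generated by the $\varphi_{2m+1}$. That subalgebra therefore has dimension at least $d_n$ in weight $n$, and equals $\grt(\F_3)$. By Proposition \ref{prop:two}, the $\sigma_{2m+1}$ also generate $\grt(\F_2)$.

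Consequently the morphism $\Lie_{\Z_{(6)}}(\sigma_3,\sigma_5,\dots)\to\grt(\Z_{(6)})$ is surjective. Both sides are free modules of rank $d_n$ in weight $n$, so it is an isomorphism. The theorem now follows from \eqref{eq:base}. \hfill\qed

\end{document}
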